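# A short proof of the existence and uniqueness of non-archimedean intertwining periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Matringe proved that the period integral attached to an admissible parabolic orbit in a non-archimedean symmetric space extends uniquely to a rational family of equivariant linear forms, with an explicit denominator. We give a short proof of their theorem in full generality, without homological algebra. A single Plücker coordinate cuts out the boundary of the orbit. It shows that the period integral is a finite sum in each degree, which gives existence. The same computation produces an explicit central element for each boundary orbit, which gives uniqueness and the denominator.

## 1. The theorem

### Setting

Let $F$ be a non-archimedean local field of characteristic $\ne2$, with valuation $\operatorname{val}$, uniformizer $\varpi$, and residue field of order $q$, a power of $p$. Let $G=\mathbf G(F)$ be a connected reductive group with an $F$-involution $\theta$. Let $H$ be a subgroup with $(\mathbf G^\theta)^\circ(F)\subseteq H\subseteq G^\theta$. It is unimodular, and it is open of finite index in $G^\theta$.

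Let $R$ be an algebraically closed field of characteristic $\ne p$, with a chosen square root of $q$. Fix a smooth character $\eta:H\to R^\times$, a parabolic subgroup $P=MV$, and a smooth $R$-representation $\sigma$ of $M$ of finite length. Modulus characters are normalized by $\operatorname{vol}(bXb^{-1})=\delta_B(b)\operatorname{vol}(X)$. The maximal split central torus of a Levi subgroup $L$ is written $T_L$. For $g\in G$ put
$$\theta_g=\operatorname{Int}(g)\circ\theta\circ\operatorname{Int}(g)^{-1},\qquad H_g=gHg^{-1},\qquad \eta_g(h)=\eta(g^{-1}hg),$$
$$K_g=P\cap H_g,\qquad \xi_g=\delta_{K_g}\eta_g:K_g\to R^\times .$$

The theorem of [CM] concerns a double coset $PuH$ with $\theta_u(M)=M$. Replacing $(\theta,H,\eta)$ by $(\theta_u,H_u,\eta_u)$ and translating on the right reduces it to the case $u=1$. So **we assume $\theta(M)=M$**, and put
$$O=PH,\qquad \partial=\overline O\smallsetminus O,\qquad K=K_1=P\cap H .$$

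Let $M^1$ be the common kernel of the absolute values of the rational characters of $M$. Let $\Lambda$ be the largest torsion-free quotient of $M/M^1$ in which all $m\theta(m)$ are trivial. Put $A=R[\Lambda]$ and $\mathcal F=\operatorname{Frac}A$, and let $\Psi:M\to\Lambda\subset A^\times$ be the tautological character.

Let $\tau$ be the representation $\delta_P^{1/2}\Psi\otimes\sigma$ of $P$ on $A\otimes_R\sigma$, with $V$ acting trivially. Let $I$ be the $A$-module of smooth functions $\phi:G\to\tau$ with $\phi(bg)=\tau(b)\phi(g)$ for $b\in P$. The group $G$ acts on $I$ by right translation. Let $W\subseteq I$ consist of those $\phi$ for which $\phi|_H$ has compact support modulo $K$.

Let $\ell:\tau\to A$ be an $A$-linear form such that
$$\ell\circ\tau(k)=\xi_1(k)\,\ell \tag{1}$$
for $k\in M\cap H$. Then (1) holds for all $k\in K$ (see §2), so we can define
$$j(\phi)=\int_{K\backslash H}\eta(h)^{-1}\ell(\phi(h))\,dh\in A\qquad(\phi\in W).$$

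Call $g\in G$ *good* if $\theta_g(T_M)\subseteq M$. For good $g$ put
$$L=M\cap\theta_g(M),\qquad N=M\cap\theta_g(V),\qquad Q=LNV .$$
Then $LN$ is a parabolic subgroup of $M$, and $Q$ is a parabolic subgroup of $G$. The normalized Jacquet module $r_{L,M}(\sigma)=\delta_{LN}^{-1/2}\sigma_N$ has finite length, and its composition factors have central characters [V, II.5.13 and II.2.8]. Call these characters $\omega_1,\dots,\omega_r$, with multiplicity. For $z\in T_L\cap H_g$ put
$$d_{g,z}=\prod_{i=1}^r\Bigl(\xi_g(z)\,\delta_Q(z)^{-1/2}-\Psi(z)\,\omega_i(z)\Bigr)\in A .$$

**Theorem** ([CM, Lemma 5.2 and Theorem 5.6]).

**(a)** *Every double coset $PgH\subseteq\partial$ contains a good element. For every good $g\in\partial$ there is $z\in T_L\cap H_g$ with $\Psi(z)\ne1$.*

**(b)** *There is a unique $A$-linear map $J:I\to\mathcal F$ such that $J|_W=j$ and $J(h\phi)=\eta(h)J(\phi)$ for all $h\in H$. If $\ell\neq0$, then $J\ne0$.*

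**(c)** *For each double coset in $\partial$ choose any pair $(g,z)$ as in (a), and let $d$ be the product of the $d_{g,z}$. Then $d\ne0$ and $dJ(I)\subseteq A$.*

In [CM], $J$ is extended $\mathcal F$-linearly to $I\otimes_A\mathcal F$, and their space $\mathcal W(u)$ is $W\otimes_A\mathcal F$. Their double coset representatives are those of [Off]. These are good, because for them $M\cap\theta_g(M)$ is a $\theta_g$-stable Levi subgroup of $M$. Since $K_g$ is open in $P^{\theta_g}=Q^{\theta_g}$, our $d_{g,z}$ is exactly their polynomial $p_{x,j}$.

### Previous work

Blanc and Delorme [BD] treated the case where $\theta(P)$ is opposite to $P$, for $R=\mathbb C$ and $\operatorname{char}F=0$, using smooth group homology. The group case corresponds to the algebraic intertwining operators of Dat [D]. Matringe–Offen [MO] and Matringe–Offen–Yang [MOY] constructed complex periods for general admissible orbits by analytic continuation, under a hypothesis on modulus characters.

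The general theorem is due to Chen and Matringe, and theirs is the only proof I know. It shows that all $\operatorname{Ext}$ groups attached to boundary orbits are torsion, and it uses:

- Frobenius reciprocity in all degrees;
- Offen's structure theory of the stabilizers, and the structure of $\pi_0(\mathbf G^\theta)$;
- a key lemma [CM, Lemma 5.1], proved by contradiction from Bruhat closure relations in an auxiliary Levi subgroup and a tangent space computation;
- a separate argument with coefficients in $\mathcal F/A$ for the denominator.

### What is new

Let $I_0\subseteq I$ be the additive group generated by the elements $h\phi-\eta(h)\phi$. It is an $A$-submodule. Existence, uniqueness and the denominator all follow at once from two statements:
$$\textbf{(A)}\quad j(W\cap I_0)=0,\qquad\qquad \textbf{(B)}\quad dI\subseteq W+I_0 .$$

Statement (A) is what previously required higher $\operatorname{Ext}$ or homology groups. We prove it by grading $A$ and integrating one degree at a time. The key lemma of [CM] is replaced by an explicit element $z_g$ and the sum of two inequalities between weights. Both steps come from one computation in an exterior power of the Lie algebra (Proposition 3). No result of [CM] or [Off] is used in the proof.

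The proof gives two small additions. The hypothesis in [CM] that $\eta$ is trivial on unipotent elements is unnecessary, and $J$ is given by an explicit Laurent series (§6). The analytic complements of [CM, §7] are not treated here.

Several ideas are borrowed. Statement (B) follows the orbit filtration of [BZ] and the central element argument of [BD], in degree zero only. When $\theta(P)$ is opposite to $P$, functions like our $D$ were used for analytic estimates in [BD] and [CM, §7], following Brylinski and Delorme. Reading an intertwining integral as a formal series is done in [HKP, §1], following Bernstein. Lemma 1 is the classical polar decomposition trick, and Lemma 2 takes the place of the tangent space step in [CM].

## 2. Preliminaries

Besides Haar measure and the basic theory of parabolic subgroups, we use two standard facts.

**(F1)** [HW, Lemma 2.4 and Corollary 6.16]. For any $F$-involution of $\mathbf G$, every parabolic subgroup contains a maximal split torus stable under that involution. The set $P\backslash G/H$ is finite.

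**(F2)** (Baire's theorem; [BZ, §1]). Let a second countable locally profinite group act continuously, with finitely many orbits, on a nonempty locally compact totally disconnected Hausdorff space. Then some orbit is open, every orbit is locally closed, and the map from the group onto each orbit is open.

**Good elements exist.** Let $g\in G$. By (F1), $P$ contains a $\theta_g$-stable maximal split torus $T$. Choose $b\in P$ with $bTb^{-1}\subseteq M$. This torus is $\theta_{bg}$-stable and contains $T_M$, so $bg$ is good.

**The element $z_g$.** Fix a cocharacter $\lambda$ of $T_M$ for which $\operatorname{Lie}M$ and $\operatorname{Lie}V$ are the parts of $\mathfrak g=\operatorname{Lie}G$ of zero and of positive weight. Put $a=\lambda(\varpi)$. It centralizes $M$ and *contracts* $V$, meaning that $a^iva^{-i}\to1$ as $i\to+\infty$ for all $v\in V$.

If $g$ is good, the cocharacter $\lambda_g=\theta_g\circ\lambda$ takes values in $M$, where it defines the parabolic subgroup $LN$. The cocharacters $\lambda$ and $\lambda_g$ both take values in $T_L$, and $\theta_g$ exchanges them. Their product is therefore a cocharacter of $(\mathbf G^{\theta_g})^\circ$, so
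$$z_g:=a\,\theta_g(a)\in T_L\cap H_g .$$
The element $z_g$ contracts $N$, because $a$ centralizes $N$ and $\theta_g(a)$ contracts it.

**Identity (1) holds on $K$.** We have $P\cap\theta(P)=M\ltimes(V\cap\theta(V))$. The element $z_1\in K$ centralizes the first factor and contracts the second. So if $k\in K$ has Levi component $m$, then $z_1^ikz_1^{-i}\to m$. Hence $m\in M\cap H$ and $\xi_1(k)=\xi_1(m)$. Since also $\tau(k)=\tau(m)$, identity (1) holds for $k$.

## 3. A function that cuts out the boundary

**Lemma 1.** *Let $B$ be $P$ or $V$, and let $g\in G$. Suppose that $y_i\to1$ in $G$ and $y_i\theta_g(y_i)^{-1}\in B$. Then for large $i$ we can write $y_i=s_ih_i$, with $s_i\in B$, $h_i\in H_g$ and $h_i\to1$.*

*Proof.* Put $x_i=y_i\theta_g(y_i)^{-1}$, so that $\theta_g(x_i)=x_i^{-1}$. Since $2\neq0$ in $F$, the inverse function theorem shows that squaring is a local homeomorphism at $1$, both in $B$ and in $G$. So for large $i$ we have $x_i=s_i^2$ with $s_i\in B$ and $s_i\to1$.

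The elements $\theta_g(s_i)$ and $s_i^{-1}$ have the same square and tend to $1$, so they are eventually equal. Then $h_i=s_i^{-1}y_i$ satisfies $\theta_g(h_i)=s_ix_i^{-1}y_i=h_i$. As $h_i\to1$, it eventually lies in the open subgroup $H_g$ of $G^{\theta_g}$. ∎

**Lemma 2.** *If $g\in\overline O$ and $\theta_g(P)=\theta(P)$, then $g\in O$.*

*Proof.* Choose $y_i\to1$ with $y_ig\in O$. In the space $G/\theta(P)$ of conjugates of $\theta(P)$, the points $\theta_{y_ig}(P)$ tend to $\theta_g(P)=\theta(P)$. They lie in the $P$-orbit of this point, since $\theta_{bh}(P)=b\theta(P)b^{-1}$ for $b\in P$ and $h\in H$. There are finitely many $P$-orbits, so (F2) gives $b_i\to1$ in $P$ with $\theta_{y_ig}(P)=b_i\theta_g(P)b_i^{-1}$. Replacing $y_i$ by $b_i^{-1}y_i$, we may assume that $\theta_{y_ig}(P)=\theta_g(P)$.

Now $\theta_{y_ig}=\operatorname{Int}(x_i)\circ\theta_g$, where $x_i=y_i\theta_g(y_i)^{-1}$. So $x_i$ normalizes $\theta_g(P)$, and hence belongs to it. Thus $x_i=\theta_g(x_i)^{-1}\in P$. By Lemma 1, $y_ig\in PH_gg=PgH$ for large $i$. Therefore $PgH=O$. ∎

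Let $\mathfrak p=\operatorname{Lie}P$. Define rational characters of $M=P/V$ by
$$\kappa(m)=\det(\operatorname{Ad}(m)|_{\mathfrak p}),\qquad \kappa'=\kappa\circ\theta,\qquad \chi=\kappa/\kappa' .$$

**Proposition 3.**

(i) *There is a continuous function $D:\overline O\to F$ such that $D(bh)=\chi(b)^{-1}$ for $b\in P$ and $h\in H$, and $D=0$ on $\partial$.*

(ii) *If $g\in\partial$ is good, then $\operatorname{val}\chi(z_g)>0$.*

*Proof.* Both $G$ and $\theta$ act on $E=\bigwedge^{\dim\mathfrak p}\mathfrak g$, and $\theta_g$ acts as $g\theta g^{-1}$. Let $e$ span the line $\bigwedge^{\dim\mathfrak p}\mathfrak p$, and put $e'=\theta e$. Then $P$ acts on $e$ by $\kappa$, and $M$ acts on $e'$ by $\kappa'$. In particular $e'$ has $\lambda$-weight $\langle\kappa',\lambda\rangle$. Let $E^+$ be the sum of the $\lambda$-weight spaces of strictly larger weight. Since $\lambda$ contracts $V$, we have $Ve'\subseteq e'+E^+$.

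For $g=vmh$ with $v\in V$, $m\in M$ and $h\in H$,
$$\theta_ge=vm\,\theta\,(vm)^{-1}e=\chi(m)^{-1}ve'\in\chi(m)^{-1}e'+E^+ .$$
Passing to the closure, we obtain a continuous function $D$ such that
$$\theta_ge\in D(g)\,e'+E^+\qquad(g\in\overline O). \tag{2}$$
It satisfies $D(1)=1$. The identity $D(bgh)=\chi(b)^{-1}D(g)$ holds for $g\in O$, and hence for $g\in\overline O$.

Now let $g\in\partial$ be good. By Lemma 2, $\theta_g(P)\neq\theta(P)$. A parabolic subgroup is determined by its Lie algebra, so $\theta_ge\notin Fe'$. On the other hand, $\theta_ge$ is a $\lambda$-weight vector:
$$\lambda(t)\,\theta_ge=\theta_g\,\lambda_g(t)e=t^{\langle\kappa,\lambda_g\rangle}\,\theta_ge .$$
So (2) forces $\theta_ge\in E^+$. This means that $D(g)=0$ and
$$\langle\kappa,\lambda_g\rangle>\langle\kappa',\lambda\rangle. \tag{3}$$
Every double coset contains a good element, so (i) follows.

No weight of $\lambda$ on $E$ exceeds $\langle\kappa,\lambda\rangle$, because this is the sum of all the positive weights of $\lambda$ on $\mathfrak g$. The weights of $\lambda_g$ on $E$ are the same as those of $\lambda$, since the two actions are conjugate under $\theta_g$. As $e'$ has $\lambda_g$-weight $\langle\kappa',\lambda_g\rangle$, we get
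$$\langle\kappa,\lambda\rangle\ge\langle\kappa',\lambda_g\rangle. \tag{4}$$
Adding (3) and (4) gives
$$\operatorname{val}\chi(z_g)=\langle\kappa-\kappa',\lambda+\lambda_g\rangle>0. \qquad ∎$$

The homomorphism $\operatorname{val}\circ\chi:M\to\mathbb Z$ kills $M^1$ and every $m\theta(m)$. It therefore factors through a homomorphism
$$\deg:\Lambda\to\mathbb Z,\qquad \deg\Psi(m)=\operatorname{val}\chi(m).$$
By Proposition 3(ii), $\Psi(z_g)\ne1$ for every good $g\in\partial$. **This proves (a).**

## 4. Proof of (A): integrating one degree at a time

The map $\deg$ gives gradings $A=\bigoplus_nA_n$ and $\tau=\bigoplus_nA_n\otimes\sigma$. Let $\pi_n:\tau\to\tau$ be the projection onto degree $n$. For $b\in P$, the operator $\tau(b)$ shifts degrees by $\operatorname{val}\chi(b)$. For $k\in K=P\cap H$ we have $\chi(k)^{-1}=D(k)=1$, so $\tau(k)$ commutes with $\pi_n$.

The map $G\to P\backslash G$ has local sections, and its base is compact and totally disconnected. So it has a continuous section. Let $C\subseteq G$ be the image of one. Then $C$ is compact, and multiplication $P\times C\to G$ is a homeomorphism.

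**Lemma 4.** *For every $\phi\in I$, the function $\pi_n\circ\phi|_H$ has compact support modulo $K$. It is zero for $n\ll0$.*

*Proof.* The set $\phi(C)$ is finite, so it involves only degrees $\ge-\nu$ for some $\nu$. Write $h\in H$ as $h=bc$ with $b\in P$ and $c\in C$. Then $c\in O$, $D(c)=\chi(b)$ and $\phi(h)=\tau(b)\phi(c)$. So if $\pi_n\phi(h)\neq0$, then $c$ lies in
$$C_n=\{c\in C\cap\overline O:\ \operatorname{val}D(c)\le n+\nu\}.$$
By Proposition 3(i), the set $C_n$ is compact, is contained in $O$, and is empty for $n\ll0$. The lemma follows, since $K\backslash H\to P\backslash O$ is a homeomorphism by (F2). ∎

We can therefore define, for *every* $\phi\in I$,
$$j_n(\phi)=\int_{K\backslash H}\eta(h)^{-1}\ell(\pi_n\phi(h))\,dh .$$
Each $j_n$ is additive and satisfies $j_n(h\phi)=\eta(h)j_n(\phi)$, so it vanishes on $I_0$. If $\phi\in W$, then only finitely many degrees occur in $\phi|_H$, because its support is compact modulo $K$ and $K$ preserves degrees. So $j(\phi)=\sum_nj_n(\phi)$, a finite sum. **This proves (A).**

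## 5. Proof of (B): removing the boundary

For a closed union $Z$ of double cosets, let $I(Z)\subseteq I$ consist of the sections that vanish on $Z$. Suppose that $PgH$ is open in $Z$, and put $Z'=Z\smallsetminus PgH$. The map $\phi\mapsto(h\mapsto\phi(hg))$ induces an isomorphism
$$I(Z')/I(Z)\ \xrightarrow{\ \sim\ }\ S_g:=\operatorname{c-Ind}_{K_g}^{H_g}\tau, \tag{5}$$
equivariant for $H\simeq H_g$. Here the induction is unnormalized.

To see this, identify $I$ with the locally constant functions $C\to\tau$. By (F2), $S_g$ is identified in the same way with the locally constant, compactly supported functions on $C\cap PgH$. Such a function extends by zero to $C\cap Z$, and then extends to a locally constant function on $C$.

Fix a right Haar measure $dk$ on $K_g$. For $f\in C_c^\infty(H_g,R)$ and $w\in\tau$, define $[f,w]\in S_g$ by
$$[f,w](h)=\int_{K_g}f(kh)\,\tau(k)^{-1}w\,dk .$$
These elements span $S_g$. Indeed, let $U\subseteq H_g$ be an open pro-$p$ subgroup. A right $U$-invariant section supported on $K_ghU$, with value $w$ at $h$, is a scalar multiple of $[1_{hU},w]$.

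**Lemma 5.** *If $g$ is good and $z\in T_L\cap H_g$, then $d_{g,z}\,I(Z')\subseteq I(Z)+I_0$.*

*Proof.* Let $\overline S$ be the quotient of $S_g$ by the span of the elements $hs-\eta_g(h)s$ with $h\in H_g$. By (5), it suffices to show that $d_{g,z}\overline S=0$.

By uniqueness of Haar measure, the class of $[f,w]$ in $\overline S$ has the form
$$\Bigl(\int_{H_g}f\,\eta_g^{-1}\Bigr)\beta(w),$$
where $\beta:\tau\to\overline S$ is $A$-linear and surjective. For $k\in K_g$, a change of variable gives $[f,\tau(k)w]=\delta_{K_g}(k)\,[f(k\,\cdot),w]$. Since $H_g$ is unimodular, it follows that
$$\beta\circ\tau(k)=\xi_g(k)\,\beta\qquad(k\in K_g). \tag{6}$$

We claim that $\beta$ is $N$-invariant. Let $n\in N$ and put $n_i=z_g^inz_g^{-i}\in N$, so that $n_i\to1$ and $\theta_g(n_i)\in V$. Put $y_i=n_i\theta_g(n_i)$. Both $y_i$ and $\theta_g(y_i)$ lie in $Vn_i$, so $y_i\theta_g(y_i)^{-1}\in V$. Lemma 1 gives elements $h_i\in Vn_i\cap H_g\subseteq K_g$ with $h_i\to1$. For large $i$ we have $\xi_g(h_i)=1$, and so
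$$\beta\circ\tau(n_i)=\beta\circ\tau(h_i)=\beta .$$
As $z_g\in K_g$, identity (6) now gives $\beta\circ\tau(n)=\beta\circ\tau(z_g^{-i}n_iz_g^i)=\beta$. This proves the claim.

Thus $\beta$ factors through $\tau_N=\delta_Q^{1/2}\Psi\otimes r_{L,M}(\sigma)$. A composition series of $r_{L,M}(\sigma)$ shows that the operator
$$\prod_{i=1}^r\bigl(\tau(z)-\delta_Q(z)^{1/2}\Psi(z)\omega_i(z)\bigr)$$
is zero on $\tau_N$. Composing with $\beta$ and using (6) gives $\delta_Q(z)^{r/2}d_{g,z}\,\beta=0$. Since $\beta$ is surjective, $d_{g,z}\overline S=0$. ∎

By (F1) and (F2), there is a chain of closed sets
$$\partial=Z_0\supset Z_1\supset\dots\supset Z_t=\varnothing$$
in which each $Z_{i-1}\smallsetminus Z_i$ is a single double coset. Starting from $I=I(Z_t)$ and applying Lemma 5 at each step, we obtain $dI\subseteq I(\partial)+I_0$. By (5) with $Z=\overline O$ and $g=1$, we have $I(\partial)\subseteq W$. **This proves (B).**

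## 6. End of the proof

Each factor of $d$ is a combination, with nonzero coefficients, of two distinct basis elements $1$ and $\Psi(z)$ of the domain $A$. So $d\ne0$.

By (A), $j$ extends to an $A$-linear map $\tilde\jmath:W+I_0\to A$ that vanishes on $I_0$. By (B), we may define
$$J(\phi)=d^{-1}\,\tilde\jmath(d\phi)\qquad(\phi\in I).$$
This map is $A$-linear, extends $j$, vanishes on $I_0$, and satisfies $dJ(I)\subseteq A$. Any equivariant $A$-linear extension of $j$ agrees with $\tilde\jmath$ on $W+I_0\supseteq dI$, and so equals $J$.

Finally, (5) shows that each $[f,w]\in S_1$ is the restriction to $H$ of some $\phi\in W$. For compatible measures, $j(\phi)=\ell(w)\int_Hf\eta^{-1}$. So $J\neq0$ whenever $\ell\ne0$. **This proves (b) and (c).** ∎

**A formula for $J$.** Suppose that $\ell(1\otimes\sigma)\subseteq R$, so that $j_n(I)\subseteq A_n$. Let $\widehat A\supseteq A$ be the domain of formal series $\sum_{n\ge n_0}\alpha_n$ with $\alpha_n\in A_n$. By Lemma 4, $\sum_nj_n$ maps $I$ to $\widehat A$. It is $A$-linear, because $j_n(\alpha\phi)=\alpha\,j_{n-i}(\phi)$ for $\alpha\in A_i$. It agrees with $\tilde\jmath$ on $W+I_0\supseteq dI$. Hence, in $\operatorname{Frac}\widehat A$,
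$$J(\phi)=\sum_{n\in\mathbb Z}\ \int_{K\backslash H}\eta(h)^{-1}\ell(\pi_n\phi(h))\,dh\qquad\text{for every }\phi\in I .$$
So on every section, the Laurent expansion of the intertwining period is the original integral, evaluated one degree at a time.

## References

[BD] P. Blanc and P. Delorme, *Vecteurs distributions $H$-invariants de représentations induites, pour un espace symétrique réductif $p$-adique $G/H$*, Ann. Inst. Fourier 58 (2008), 213–261.

[BZ] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field*, Russian Math. Surveys 31:3 (1976), 1–68.

[CM] F. Chen and N. Matringe, *The algebraic theory of non-archimedean intertwining periods*, arXiv:2610.17783 (2026).

[D] J.-F. Dat, *$\nu$-tempered representations of $p$-adic groups, I: $l$-adic case*, Duke Math. J. 126 (2005), 397–469.

[HKP] T. Haines, R. Kottwitz and A. Prasad, *Iwahori–Hecke algebras*, J. Ramanujan Math. Soc. 25 (2010), 113–145.

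[HW] A. G. Helminck and S. P. Wang, *On rationality properties of involutions of reductive groups*, Adv. Math. 99 (1993), 26–96.

[MO] N. Matringe and O. Offen, *Intertwining periods and distinction for $p$-adic Galois symmetric pairs*, Proc. London Math. Soc. 125 (2022).

[MOY] N. Matringe, O. Offen and C. Yang, *On local intertwining periods*, J. Funct. Anal. 286 (2024); arXiv:2303.03663.

[Off] O. Offen, *On parabolic induction associated with a $p$-adic symmetric space*, J. Number Theory 170 (2017), 211–227.

[V] M.-F. Vignéras, *Représentations $l$-modulaires d'un groupe réductif $p$-adique avec $l\ne p$*, Progr. Math. 137, Birkhäuser, 1996.
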